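\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\DeclareMathOperator{\MinVol}{MinVol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{The Minimal Volume of Smooth Spherical Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a finite group acts freely and smoothly on a homotopy sphere of odd dimension $n\geq 13$, then the quotient admits a polarized $T$-structure and has minimal volume zero.
\end{abstract}
\maketitle

\section*{Introduction}
The minimal volume $\MinVol(M)$ of a closed smooth manifold is the infimum of the volumes of its Riemannian metrics with sectional curvature between $-1$ and $1$. It was introduced by Gromov \cite{gromov1}, who raised the question whether it vanishes for simply connected manifolds of odd dimension. The basic source of vanishing results is a theorem of Cheeger and Gromov \cite{cg}: a manifold with a \emph{polarized $T$-structure}, that is, a suitably compatible system of locally free torus actions on open subsets, has minimal volume zero.

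In this paper we determine when the minimal volume vanishes for the \emph{smooth spherical space forms} of dimension at least $13$. These are the closed manifolds covered by a homotopy sphere. In even dimensions their Euler characteristic is non-zero, so their minimal volume is positive. The odd-dimensional ones include the exotic spheres, the fake lens spaces, and the manifolds of Petrie \cite{petrie} and Madsen, Thomas and Wall \cite{mtw}, whose fundamental groups need not have any free orthogonal representation. Such manifolds are produced by surgery, and the construction provides no symmetries.

\begin{thma}
Let $M$ be a closed smooth manifold of odd dimension $n\geq 13$ whose universal covering is a homotopy sphere. Then $M$ admits a polarized $T$-structure. In particular, $\MinVol(M)=0$.
\end{thma}

There is no restriction on the fundamental group, the homotopy type or the tangent bundle. By \cite{pp}, the minimal entropy of $M$ vanishes too. The statement cannot be deduced from the simply connected case, since a collapsing family of metrics on a finite covering need not descend.

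The closest earlier results that we know are the following. Odd-dimensional homotopy spheres which bound parallelizable manifolds have circle actions without fixed points, coming from their Brieskorn models (see \cite{torres}). Gromov \cite{gromov1} showed that polarized structures pass to connected sums in odd dimensions. Paternain and Petean \cite[Theorem 5.14]{pp} extended his construction to surgery on spheres which are completely transversal to the orbits.

Theorem A follows from a general criterion, Theorem \ref{thm:criterion}, whose proof has three parts. We show that surgery in the middle dimension can be carried out on the link of a normal crossing divisor, even when the spheres cross the domains of several circle actions and meet some orbits twice. We then use complex bordism to produce such links. Finally, we use the transfer to work at one prime at a time, as in \cite{mtw} and in the work of Kwasik and Schultz on scalar curvature \cite{ks}. For space forms this leads to an equivariant compactification of $SL_2(\bC)/Q$, where $Q$ is a generalized quaternion group. Further applications appear in Theorem \ref{thm:more}. We do not treat the dimensions $5\leq n\leq 11$, and we do not settle Gromov's question for arbitrary simply connected manifolds.

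\section{Circle systems and links}
All manifolds are smooth. A map is \emph{$j$-connected} if it induces a bijection on $\pi_i$ for $i<j$ and a surjection on $\pi_j$.

A \emph{circle system} on a closed manifold is a finite open cover $\{U_\alpha\}$, with a circle action on each $U_\alpha$ generated by a vector field $X_\alpha$, such that:
\begin{enumerate}
\item $U_\alpha\cap U_\beta$ is invariant under both actions, and the actions commute there;
\item at each point, the distinct germs among the $X_\alpha$ defined there have linearly independent values.
\end{enumerate}
Each action is then locally free, and on every overlap the orbits of the resulting torus action have locally constant dimension. So a circle system is a polarized $T$-structure.

\begin{theorem}[{\cite[Theorem 3.1]{cg}, \cite[Appendix 2]{gromov1}}]\label{thm:cg}
A closed manifold with a polarized $T$-structure has minimal volume zero.
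\end{theorem}

A \emph{divisor} in a manifold $W$ is a finite family $D=\{D_i\}$ of co-oriented submanifolds of codimension two, closed as subsets and in general position. We also write $D$ for their union. The \emph{depth} of $D$ is the largest number of members with a point in common.

Suppose that $W$ is compact of dimension $2k+2$, and that $D$ lies in its interior. Choose compatible tubular neighbourhoods, so that a neighbourhood of each $\bigcap_{i\in I}D_i$ is identified with a polydisc bundle in the sum of the normal line bundles. Removing smaller open tubes leaves a compact manifold $V$, the \emph{exterior}, with
$$\partial V=\partial W\sqcup N.$$
We call $N$ the \emph{link} of $D$. It is the union of the pieces $N_i$ lying on the boundaries of the individual tubes. Rotation of the $i$-th normal plane gives a free circle action near $N_i$, with generator $X_i$.

For $I\neq\emptyset$, the torus $T^I$ acts freely on $N_I=\bigcap_{i\in I}N_i$. This is a manifold with corners, of codimension $|I|-1$ in $N$, and
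$$\dim N_I/T^I=2(k+1-|I|).$$
After the corners of $V$ are rounded, the radial coordinates give invariant product neighbourhoods of the $N_I$. Their fibres are balls in
$$E_I=\Bigl\{u\in\bR^I:\sum u_i=0\Bigr\},$$
where $N_i$ corresponds to the cone on which $u_i$ is minimal. These product structures are compatible with the inclusions $E_I\subset E_J$ for $I\subset J$. We call a submanifold, function, vector field or action \emph{collared} if it is a product in these coordinates near every $N_I$. The open $\delta$-neighbourhoods $U_i$ of the $N_i$, measured in the collar coordinates, form a circle system.

\section{Surgery in the middle dimension}
\begin{theorem}\label{thm:surgery}
Let $N^{2k+1}$ be the link of a divisor of depth at most $k-1$, where $k\geq2$. Any manifold obtained from $N$ by surgery on a finite family of disjoint framed $k$-spheres admits a circle system.
\end{theorem}

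Let $S\subset N$ be the union of the spheres, and let $e_1,e_2$ be the first two vectors of the framing. When $S$ is transverse to $N_I$, the intersection $S_I=S\cap N_I$ has dimension
$$a=k+1-|I|\geq 2,$$
which is half the dimension of $N_I/T^I$. To put $S$ in good position we use Gromov's theorem on directed embeddings.

\begin{theorem}[{\cite[2.4.5]{gromov2}; see \cite[2.2.1]{em}, \cite{rs}}]\label{thm:directed}
Let $P$ be an open manifold embedded in $N$ with positive codimension, and let $\mathcal A$ be an open subset of the Grassmann bundle of $(\dim P)$-planes in $TN$. If the tangent plane field of $P$ is homotopic, over the given embedding, to a field in $\mathcal A$, then the embedding is isotopic to one whose tangent planes lie in $\mathcal A$.
\end{theorem}

\begin{lemma}\label{lem:position}
After an isotopy of $S$ and a homotopy of its framing, the following hold.
\begin{enumerate}
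\item The manifold $S$ and the fields $e_1,e_2$ are collared, and $e_1,e_2$ are tangent to $N_I$ along $S_I$.
\item Each $S_I\to N_I/T^I$ is an immersion with normal $2$-frame $e_1,e_2$. It is an embedding except for transverse double points in the interior.
\item Over each double point there is an equivariant chart, with coordinates $(t,x,y,u)\in T^I\times\bR^a\times\bR^a\times E_I$, in which $S$ consists of two sheets
$$\{t=g,\ y=0\},\qquad \{t=g',\ x=0\},\qquad g\neq g'.$$
The fields $e_j$ are $\partial/\partial y_j$ on the first sheet and $\partial/\partial x_j$ on the second.
\end{enumerate}
\end{lemma}
\begin{proof}
Make $S$ transverse to all $N_I$, and thicken it along $e_1,e_2$ to $P=S\times\bR^2$. The rest of the framing gives $TN|_S=TP|_S\oplus\bR^{k-1}$. Let $\mathcal A$ consist of the $(k+2)$-planes at points $q\in N$ which meet the span of $\{X_i(q):q\in N_i\}$ trivially. This set is open, since the $N_i$ are closed.

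Choose vectors $v_i\in\bR^{k-1}$, any $k-1$ of which are independent. We construct homotopies from $v_i$ to $X_i$ over $S\cap N_i$, so that over each $S_I$ the vectors indexed by $I$ remain independent. Proceed by downward induction on $|I|$. There is no obstruction, because the Stiefel manifold of $|I|$-frames in $\bR^{2k+1}$ is $(2k-|I|)$-connected, while $S_I\times[0,1]$ has dimension $k+2-|I|$.

By homotopy lifting, in the same order, these homotopies are induced by a path $\gamma_s$ of automorphisms of $TN|_S$ starting at the identity. The plane field $\gamma_1(TP)$ lies in $\mathcal A$. By Theorem \ref{thm:directed}, we may assume that $TP$ itself lies in $\mathcal A$.

Restore transversality by a small perturbation. Adding vectors tangent to $S$ makes $e_1,e_2$ tangent to the $N_I$. Then $S_I\to N_I/T^I$ is an immersion with normal frame $e_1,e_2$.

Now use downward induction on $|I|$ once more. A small perturbation of $S_I$ makes its projection to $N_I/T^I$ self-transverse, and its projections to $N_I/T^J$ injective for $J\subsetneq I$. At a double point, choose coordinates adapted to the two sheets and their frames, and trivialize the torus bundle so that both sheets are constant sections. Near $N_I$, the manifold $S$ is a family of slices parametrized by $u\in E_I$, all $C^1$-close to $S_I$. Reparametrize this family, with its frames, to be constant for small $u$. The orbits lie in the slices, so the immersion conditions are preserved. Injectivity modulo $T^J$ ensures that $S_J$ has no double points near this part of its boundary.
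\end{proof}

\begin{lemma}\label{lem:tube}
After a further isotopy of $S$, there is a circle system on $N$ and an embedding $S\times S^1\times D^k\subset N$ with the following properties. On this subset the only action present is rotation of $S^1$. Moreover $S=S\times\{1\}\times\{0\}$, and the product framing is homotopic to the given one.
\end{lemma}
\begin{proof}
Let $A_I=T^I\cdot S_I$, an immersed submanifold of $N_I$, and let $A=\bigcup A_I$. We construct a new circle action near $A$. Near a double orbit, every object below has two values, one for each sheet. Formally, we work on a manifold $\Omega$ with a local diffeomorphism onto a neighbourhood of $A$, which is injective except that it covers a neighbourhood of each double orbit twice.

\smallskip\noindent\emph{The rotation.}
We claim that there is a collared circle action $\rho$ near $A$ which preserves each $N_I$ and commutes with $T^I$ there, such that:
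\begin{itemize}
\item its fixed set has codimension two and contains $A$;
\item along $S$, it acts by the standard rotation on the normal plane of the fixed set, with basis $e_1,e_2$.
\end{itemize}
In the charts of Lemma \ref{lem:position}, we prescribe rotation of $(y_1,y_2)$ for the first sheet and of $(x_1,x_2)$ for the second.

Suppose that $\rho$ has been defined near $A_J$ for all $J\supsetneq I$. It is then defined near $\partial A_I$. On the normal bundle of $A_I$ in $N_I$, the required linear action is determined by two successive choices. The first is a complement to the plane of $e_1,e_2$, which will be fixed. The second is a complement to that subspace, which will be rotated. Both choices range over affine spaces, so the given linear action extends $T^I$-invariantly over $A_I$. The relative equivariant tubular neighbourhood theorem extends $\rho$ to a neighbourhood of $A_I$ in $N_I$. Extending as a product along $E_I$ completes the induction.

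The same induction, with invariant partitions of unity, gives collared functions
$$z\colon\Omega\to\bC,\qquad \varphi\colon\Omega\to[0,1],$$
both $T^I$-invariant on $N_I$, as follows. The function $z$ is equivariant for $\rho$ and satisfies $dz(e_1)=1$ along $S$. The function $\varphi$ is $\rho$-invariant, equals $1$ near $A$, and has compact support as close to $A$ as we wish.

In the charts we take $z=y_1+iy_2$ on the first sheet and $z=x_1+ix_2$ on the second. We construct $\varphi$ first on the slices $x=0$ and $y=0$, respectively, and extend it as a product for $|x|\leq 2c$ and $|y|\leq 2c$, where $c$ is small. We take its support so thin that the two sheets overlap only where $|x|,|y|<c$. On that overlap, the rotation of either sheet preserves the functions $z$ and $\varphi$ of the other.

\smallskip\noindent\emph{The new cover.}
Choose $\delta$ smaller than all the collar widths just used. Then $\rho$, $z$ and $\varphi$ are invariant under $X_i$ on $U_i$, and $\rho$ preserves $U_i$. For small $\epsilon>0$, put
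$$O=\{\varphi>0,\ z\neq0\},\qquad C=\{\varphi\geq\tfrac12,\ |z|\geq\epsilon\}.$$
The sets $U_i\smallsetminus C$ and $O$ cover $N$. Their overlaps are invariant, and the actions commute there. The generator $X$ of $\rho$ satisfies $dz(X)=iz\neq0$ on $O$. On the other hand, $dz$ annihilates the $X_i$ and the rotation field of the other sheet. So the generators are independent.

To make the action on $O$ single-valued, cover $O$ by the open boxes $|x|<2c$ in the first sheets and the complement of the closed boxes $|x|\leq c$ in those sheets. These sets are invariant and map injectively to $N$. We have obtained a circle system.

Push $S$ along $e_1$ to a copy $S'$ on which $z=2\epsilon$ and $\varphi=1$. Its $\rho$-orbits form an embedded copy of $S\times S^1$ in the interior of $C$. In the charts, the two sheets remain disjoint because $g\neq g'$. Along $S'$, the normal field $X$ is homotopic to $e_2$. The remaining framing vectors therefore give an equivariant tube $S'\times S^1\times D^k$ with the required framing.

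No $X_i$ is present on this tube. In the charts, choose the tube of each sheet to be invariant under both rotations, and delete it from the domain of the rotation belonging to the other sheet. The result is still a circle system, and has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
It remains to do surgery inside one component $S^k\times S^1\times D^k$ of the tube. We use a version of the construction in \cite{gromov1} and \cite[Theorem 5.14]{pp}. Let $D_0$ be a small open round ball about $(1,0)$ in $S^1\times D^k$. Surgery replaces the tube by
$$Y=S^k\times\bigl((S^1\times D^k)\smallsetminus D_0\bigr)\ \cup\ D^{k+1}\times\partial D_0 .$$
We keep $\rho$ on a thin collar of $\partial Y$.

If $k$ is odd, the Hopf action on $S^k$ extends linearly over $D^{k+1}$. This gives an action on $Y$, which we use on the complement of its fixed set $\{0\}\times\partial D_0$. Near the fixed set we use the Hopf action on $\partial D_0$.

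If $k$ is even, regard $S^k\subset\bC^{k/2}\oplus\bR$ and $D^k\subset\bC^{k/2}$. Scalar multiplication on both complex factors extends to a semifree action on $Y$. Its fixed set $F$ is a closed $1$-manifold in the interior, and we use this action on $Y\smallsetminus F$. The normal bundle of $F$ is complex, hence trivial. On a tube $F\times D^{2k}$ we use translation along $F$.

In both cases, the two actions on each overlap generate a free action of a $2$-torus.
\end{proof}

\section{Fillings by divisors}
Let $B$ be a connected $CW$-complex with finite skeleta, and let $\tau$ be a stable real vector bundle over $B$. An \emph{even completion} of $(B,\tau)$, of depth $r$, is a fibre bundle with total space $Z$ satisfying these conditions:
\begin{enumerate}
\item the fibre is a manifold with a divisor of depth at most $r$, and the structure group acts smoothly, preserving each member and its co-orientation;
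\item the complement of the resulting sub-bundle $\Delta\subset Z$ is homotopy equivalent to $B$;
\item $\tau$ extends to an oriented stable bundle over $Z$;
\item $H_j(Z;\bZ)=0$ for all odd $j$.
\end{enumerate}

\begin{example}\label{ex:torus}
Let $B\to B_1$ be a principal $T^r$-bundle, where $B_1$ has no odd integral homology. Suppose that $\tau$ is pulled back from an oriented stable bundle on $B_1$. Then $B\times_{T^r}\bC^r$, with the coordinate hyperplanes, is an even completion of depth $r$. The classifying space of a finite abelian group of rank $r$ is such a bundle over $BT^r$, up to homotopy.
\end{example}

\begin{theorem}\label{thm:criterion}
Let $M$ be a closed connected manifold of dimension $2k+1\geq 11$, and let $f\colon M\to B$ be a $k$-connected map such that $TM$ is stably isomorphic to $f^*\tau$. Suppose that, for every prime $p$, some finite covering of $(B,\tau)$ of degree prime to $p$ has an even completion of depth $k-5$. Then $M$ admits a circle system.
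\end{theorem}

We keep these hypotheses for the rest of the section. All bundle isomorphisms are stable.

\begin{lemma}\label{lem:fill}
There is a compact manifold $W$ with $\partial W=M$, an interior divisor $D$ of depth at most $k-5$, and an extension $f\colon W\smallsetminus D\to B$, such that
$$TW\cong f^*\tau\oplus E\qquad\text{over } W\smallsetminus D.$$
Here $E$ is a complex bundle defined on all of $W$ and trivial on $M$.
\end{lemma}
\begin{proof}
Let $U_*(B,\tau)$ be the bordism group of closed manifolds $M'$ with a map $f'\colon M'\to B$, a stable complex bundle $E'$, and an isomorphism $TM'\cong f'^*\tau\oplus E'$. This is the complex bordism of the Thom spectrum of $-\tau$.

Call a class \emph{fillable} if a representative bounds a manifold over which $E'$ extends, while $f'$ and the isomorphism extend off an interior divisor of depth at most $k-5$. This is independent of the representative. The fillable classes form a subgroup, which is preserved by maps of pairs $(B,\tau)$.

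Suppose first that $(B,\tau)$ has an even completion $Z$. The complex bordism ring is torsion-free and concentrated in even degrees \cite{milnor}. So the Atiyah--Hirzebruch spectral sequence gives $U_{2k+1}(Z,\tau)=0$. A null-bordism over $Z$ can be made transverse to the strata of $\Delta$, relative to its boundary. Hence every class in $U_{2k+1}(B,\tau)$ is fillable.

Now let $B'\to B$ be a covering of degree $d$. Transfer followed by projection induces multiplication by $d$ on the $E^2$-term for $U_*(B,\tau)$. Therefore $U_*(B',\tau)\to U_*(B,\tau)$ is surjective after inverting $d$. It follows that, for each $p$, the class $[M,f,0]$ has a fillable multiple by an integer prime to $p$. So the class is itself fillable.
\end{proof}

\begin{lemma}\label{lem:tangent}
In Lemma \ref{lem:fill} we can arrange that $TW\cong f^*\tau$ over $W\smallsetminus D$, if the depth is allowed to be $k-2$.
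\end{lemma}
\begin{proof}
Let $E$ have rank $m$, and consider its bundle of complete flags, with tautological line bundles $L_1,\dots,L_m$. The bundle
$$F=\bigoplus_i(L_i^*)^{\oplus(m-i)}$$
has rank equal to the complex dimension of the flag manifold, and Euler number $1$ on it. So its restriction to the flag manifold has a section with exactly one zero, which is transverse. Use this section over a collar of $M$, where $E$ is trivialized, and extend it generically.

The zero set $W'$ has boundary $M$, and $D$ pulls back to a divisor in $W'$. Off this divisor, $TW'-f^*\tau$ is the realification of
$$\eta=\sum_iL_i+\sum_{i<j}\Hom(L_i,L_j)-F\ \in K(W').$$
Thus $\eta$ is an integral combination of line bundles, each trivial on $M$. For line bundles we have the identities
\begin{align*}
(A-1)+(A'-1)&=(AA'-1)-(A-1)(A'-1),\\
-(A-1)&=(A^{-1}-1)+(A-1)(A^{-1}-1).
\end{align*}
They show that, up to a trivial summand,
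$$\eta=(L-1)+\sum_j\pm(A_j-1)(A_j'-1)$$
for line bundles $L,A_j,A_j'$ trivial on $M$.

Choose generic sections of $L$ and of $A_j\oplus A_j'$ which do not vanish on $M$. Their zero sets $C_0$ and $C_j$ have codimensions $2$ and $4$, respectively. The class $L-1$ vanishes off $C_0$. The class $(A_j-1)(A'_j-1)$ vanishes off $C_j$, by exactness of the Koszul complex. Hence $\eta$ is stably trivial off the union of these sets.

Suppose that $b$ of the codimension two submanifolds, including members of $D$, and $b'$ of the codimension four submanifolds pass through one point. Then $b\leq k-4$, and general position gives $b+2b'\leq k+1$. Therefore $b+b'\leq k-2$.

Blow up the codimension four submanifolds successively, using their complex normal bundles and compatible tubular neighbourhoods. By transversality, the inverse images of all the submanifolds form a divisor of depth at most $k-2$. Its complement is unchanged.
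\end{proof}

One additional member of the divisor allows us to control the homotopy type of the link.

\begin{lemma}\label{lem:connected}
In Lemma \ref{lem:tangent} we can also arrange that the map from the link to $B$ is $k$-connected, if the depth is allowed to be $k-1$.
\end{lemma}
\begin{proof}
Let $V$ be the exterior and $N$ the link. By surgery below the middle dimension in the interior of $V$, we may assume that $V\to B$ is $(k+1)$-connected \cite[Theorem 1.2]{wall}.

Fix $\ell>k+1$. The manifold $X=W\times\bC P^\ell$ has a divisor of depth at most $k-1$, with members $D_i\times\bC P^\ell$ and $W\times\bC P^{\ell-1}$. Its exterior is $V\times D^{2\ell}$. The frontier of its tubular neighbourhood is
$$N_X=(N\times D^{2\ell})\cup(V\times S^{2\ell-1}).$$
The projection $N_X\to V$ is $(2\ell-1)$-connected.

Map $W$ to $X$ by $h(w)=(w,*)$, with $*$ the centre of $D^{2\ell}$. This map is transverse to the divisor, and it is covered by a bundle map from $TW$ to $\xi=\operatorname{pr}_1^*TW$. We modify $h$, keeping both properties and leaving it fixed near $M$.

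For a non-empty index set $I$, let $X_I^\circ$ consist of the points lying on exactly the members indexed by $I$, and let $W_I^\circ=h^{-1}(X_I^\circ)$. This is the interior of a compact manifold of dimension $2(k+1-|I|)$. Its stable tangent bundle is pulled back from $\xi-\bigoplus_{i\in I}\nu_i$, where the $\nu_i$ are the normal line bundles in $X$. Surgery below the middle dimension, adding components when necessary, makes
\begin{equation}\label{eq:strata}
W_I^\circ\longrightarrow X_I^\circ\qquad (k+1-|I|)\text{-connected}.
\end{equation}

Each such surgery extends to $W$. Indeed, pull back the polydisc bundle of $\bigoplus_{i\in I}\nu_i$ to the handle, and attach it to $W\times[0,1]$. The tubular neighbourhood in $X$ extends $h$ transversely, and the bundle data extend as well. Only strata indexed by subsets of $I$ are changed. So downward induction on $|I|$ achieves \eqref{eq:strata} for all non-empty $I$.

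Let $W'$ be the resulting manifold, with the pulled-back divisor and link $N'$. Its exterior maps to $V\times D^{2\ell}$, and hence to $B$. This map extends $f$, and pulls $\tau$ back to the tangent bundle.

The torus bundle $N'_I$ is pulled back from $(N_X)_I$, so $N'_I\to(N_X)_I$ is $(k+1-|I|)$-connected. Each link is the homotopy colimit of these intersections, in which the $I$-th intersection is multiplied by a simplex of dimension $|I|-1$. Up to homotopy, $N_X$ is therefore obtained from $N'$ by attaching cells of dimension at least
$$(k+2-|I|)+(|I|-1)=k+1.$$
Thus $N'\to N_X\to V\to B$ is $k$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $V$ and $N$ be the exterior and link given by Lemma \ref{lem:connected}. Make $V\to B$ $(k+1)$-connected by interior surgery. Then both $(V,M)$ and $(V,N)$ are $k$-connected.

By duality, the only non-zero relative homology group of $(V,N)$ over $\bZ[\pi_1B]$ is in degree $k+1$, and it is stably free. Take connected sums of $V$ with copies of $S^{k+1}\times S^{k+1}$ until this module has a basis with zero Whitehead torsion. The usual handle argument (see \cite{wall}, \cite{kreck}) then presents $V$ as $N\times[0,1]$ with handles of index $k+1$ only. Hence $M$ is obtained from $N$ by surgery on disjoint framed $k$-spheres, and Theorem \ref{thm:surgery} applies.
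\end{proof}

\section{Periodic groups and tangent bundles}
If a finite group $\pi$ acts freely on a homotopy sphere, then its Sylow subgroups are cyclic or generalized quaternion (see \cite{mtw}). We identify a virtual representation with its associated stable bundle. A class in $KO(M)$ is called \emph{flat} if it comes from $RO(\pi_1M)$.

We need the following consequence of the calculation of the real $K$-theory of linear space forms \cite{gk}. If a cyclic or generalized quaternion group $P$ acts freely on the unit sphere $S(U)$ of a unitary representation, then every class in $KO(S(U)/P)$ whose pull-back to $S(U)$ is stably trivial is flat.

\begin{lemma}\label{lem:flat}
The stable tangent bundle of a smooth spherical space form $M$ of odd dimension $n\geq3$ is flat.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow subgroup of $\pi=\pi_1M$, and let $M_P$ be the corresponding covering. If $P$ is cyclic, then $M_P$ is homotopy equivalent to a lens space.

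If $P$ is quaternion, then $n\equiv3\pmod4$. Obstruction theory gives a map $S(U)/P\to M_P$ over $BP$ from a linear space form of the same dimension. Its degree is odd, because both $k$-invariants generate $H^{n+1}(P;\bZ)$. The reduced $KO$-groups of both spaces are finite $2$-groups, so this map induces an isomorphism on them.

Homotopy spheres are stably parallelizable \cite{km}. In either case it follows that $x=[TM]$ restricts to a flat class on $M_P$. Transfer corresponds to induction of representations, so $[\pi/P]\cdot x$ is flat, where $[\pi/P]$ denotes the permutation bundle.

Choose integers $a_P$, one for each prime, with $\sum a_P[\pi:P]=1$. Put $u=\sum a_P[\pi/P]$. Then $ux$ is flat. Since $1-u$ has rank zero, it is nilpotent in $KO(M)$, and $u^{-1}$ is a polynomial in $u$. The flat classes form a subring, so $x$ is flat.
\end{proof}

\begin{lemma}\label{lem:sylow}
Let $\tau\in RO(P)$ satisfy $w_1(\tau)=0$. Then $(BP,\tau)$ has an even completion of depth $1$ if $P$ is cyclic, and of depth $2$ if $P$ is generalized quaternion.
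\end{lemma}
\begin{proof}
If $P$ is cyclic, the sign representation occurs in $\tau$ with even multiplicity. So $\tau$ is stably the realification of a complex virtual representation, and it extends to $S^1\supset P$. Example \ref{ex:torus} applies.

Now let $P=Q\subset SU(2)$ have order $4m$, where $m\geq2$ is a power of $2$. We compactify $SL_2(\bC)/Q$ by binary forms (compare \cite{mu}). Let $\Sym^j$ be the space of binary forms of degree $j$. Over $\bC P^2=\mathbf P(\Sym^2)$ there is a rank two bundle $R$ with fibre
$$R_q=\Sym^m/q\cdot\Sym^{m-2}.$$
Let $\mathcal O\subset\mathbf P(R)$ consist of the pairs $([q],[s])$ such that $q$ has distinct roots and $s$ vanishes at neither. The group $SL_2(\bC)$ acts transitively on $\mathcal O$, and the stabilizer of $([xy],[x^m+y^m])$ is $Q$.

The complement of $\mathcal O$ is the union of two smooth surfaces. Near their intersection, write $q=(t-w)^2-u$ and $s=(t-w)-v$ in an affine coordinate $t$. The surfaces are then $u=0$ and $u=v^2$. So they are simply tangent along an invariant curve, which is isomorphic to the conic of double roots.

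Two successive blow-ups along invariant rational curves turn the complement into a divisor of depth $2$. The resulting smooth projective threefold $F$ has no odd homology, by the projective bundle and blow-up formulas. Hence
$$Z=ESU(2)\times_{SU(2)}F$$
is simply connected and has no odd homology. The complement of the divisor in $Z$ is homotopy equivalent to $BQ$.

It remains to extend $\tau$. Let $\mathcal E\subset RO(Q)$ be the image of the restriction
$$KO_{SU(2)}(F)\to KO_{SU(2)}(SU(2)/Q)=RO(Q).$$
Since $Z$ is simply connected, $\mathcal E\subseteq\ker w_1$. We prove equality.

The standard complex representation of $Q$ extends, because it is a representation of $SU(2)$. A linear character defines an algebraic line bundle on $\mathcal O$, which extends to the smooth variety $F$. Line bundles on these varieties have unique $SL_2(\bC)$-linearizations, so the extension is equivariant. These representations generate the ring $R(Q)$. Thus $\mathcal E$ contains all realifications of complex representations.

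Let $\Pin(2)\supset Q$ be the normalizer of the diagonal torus. Let $\gamma_a$ be its real $2$-dimensional representation in which $\operatorname{diag}(\lambda,\lambda^{-1})$ acts by the rotation $\lambda^{2a}$, and the other component acts by reflections.

As an $SU(2)$-manifold, $\bC P^2$ is the union of tubular neighbourhoods of the conic and of the orbit $SU(2)/\Pin(2)$ of $[xy]$. They meet in $SU(2)/C_4$, where $C_4$ is generated by an element of $\Pin(2)$ outside the torus. All the $\gamma_a$ have the same restriction to $C_4$. By Mayer--Vietoris, $\gamma_a-\gamma_0$ extends over $\bC P^2$, and so its restriction to $Q$ lies in $\mathcal E$.

The irreducible representations of $Q$ of real type are the characters $1,\varepsilon_1,\varepsilon_2,\varepsilon_3$ and the $\gamma_a$ with $0<a<m/2$. The remaining real irreducibles are realifications. On $Q$ we have
$$\gamma_0=1+\varepsilon_1,\qquad\gamma_{m/2}=\varepsilon_2+\varepsilon_3.$$
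Hence $RO(Q)/\mathcal E$ is generated by $\varepsilon_1$ and $\varepsilon_2$, each of order at most two. It maps onto $H^1(Q;\bZ/2)\cong(\bZ/2)^2$ under $w_1$. Therefore $\mathcal E=\ker w_1$.
\end{proof}

\section{The proof of Theorem A}
Write $n=2k+1$ and $\pi=\pi_1M$. The classifying map $f\colon M\to B\pi$ is $n$-connected. By Lemma \ref{lem:flat}, $TM$ is stably isomorphic to $f^*\tau$ for some $\tau\in RO(\pi)$. The Lefschetz fixed point theorem shows that $M$ is orientable, so $w_1(\tau)=0$.

For each prime $p$, take the covering $BP\to B\pi$ belonging to a Sylow $p$-subgroup. If $P$ is cyclic, Lemma \ref{lem:sylow} gives an even completion of depth $1$, and $1\leq k-5$ because $n\geq13$. If $P$ is quaternion, then $n\equiv3\pmod4$. In this case $n\geq15$, and the completion has depth $2\leq k-5$.

Theorem \ref{thm:criterion} now gives a circle system on $M$, and Theorem \ref{thm:cg} gives $\MinVol(M)=0$. This proves Theorem A. \qed

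\medskip
The same criterion applies to other classes of manifolds.

\begin{theorem}\label{thm:more}
Let $M$ be a closed, connected, stably parallelizable manifold of odd dimension $n\geq2r+11$. Then $M$ has a polarized $T$-structure, and $\MinVol(M)=0$, in each of the following cases:
\begin{enumerate}
\item $M$ is homotopy equivalent to a compact connected Lie group of rank at most $r$;
\item $\pi_1M$ is finite, the universal covering is $(n-3)/2$-connected, and each Sylow subgroup is abelian of rank at most $r$ or, if $r\geq2$, generalized quaternion.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\tau=0$ in Theorem \ref{thm:criterion}. In the first case, let $B$ be the Lie group $G$, with maximal torus $T$, and apply Example \ref{ex:torus} to $G\to G/T$. In the second case, let $B=B\pi_1M$, and apply Example \ref{ex:torus} or Lemma \ref{lem:sylow} to the Sylow coverings.
\end{proof}

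\begin{remark}
The dimension restrictions come from the depth bound in Theorem \ref{thm:surgery}. That bound gives each $S_I$ a normal bundle of rank at least two in $N_I/T^I$, which is needed for the rotation in Lemma \ref{lem:tube}. We have no reason to expect the bound $n\geq13$ in Theorem A to be sharp.
\end{remark}

\end{document}
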